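\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nil}{\bot}
\newcommand{\Load}{\textsc{Load}}

\title{Fully-Dynamic All-Pairs Shortest Paths:\\ A Simpler Proof of the Deterministic Worst-Case Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fully-dynamic All-Pairs Shortest Paths (APSP) problem, the distance matrix of a weighted digraph has to be reported after every insertion or deletion of a vertex. Probst Gutenberg and Wulff-Nilsen [SODA '20] solved it deterministically with worst-case update time $O(n^{19/7}(\log n)^{8/7})$, and $O(n^{2.6}\log n)$ for unweighted graphs. We give a short, self-contained proof of their theorem.
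\begin{itemize}
    \item The proof uses one batch deletion data structure instead of two, and optimizes one parameter instead of four. It takes nothing for granted beyond Bellman-Ford, breadth-first search and sorting.
    \item It gives the stronger bounds $O(n^{2+2/3}\log^4 n)$ and $O(n^{2+1/2}\log^4 n)$, respectively. The first of these answers a question from the same paper.
\end{itemize}
The new step is to store many interchangeable families of paths, and to pick the least damaged one once the deletions are known.
\end{abstract}

\section{Introduction}

The textbook algorithms compute all distances of an $n$-vertex graph in $O(n^3)$ time. If the graph then gains or loses one vertex, we would like to pay less than that. An amortized cost close to $n^2$ has long been known. Guarantees for every single update have required more elaborate constructions, especially without randomization.

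\paragraph{The problem.} A directed graph $G$ with real edge weights is changed by updates, each of which inserts or deletes a vertex together with its edges. As usual, $n$ bounds the number of vertices at any time, and $G$ has no negative cycle. The initial graph may be preprocessed. After each update we must output the distance matrix, and we measure the largest time spent on any one update.

\paragraph{Related Work.} After early work by King \cite{King99}, Demetrescu and Italiano \cite{DI04} reached amortized update time $\tilde O(n^2)$. The first subcubic worst-case bound, $\tilde O(n^{2+3/4})$, is due to Thorup \cite{Thorup05}. Abraham, Chechik and Krinninger \cite{ACK17} obtained the Monte Carlo bounds $\tilde O(n^{2+2/3})$ for weighted and $\tilde O(n^{2+1/2})$ for unweighted graphs.

The main theorem of Probst Gutenberg and Wulff-Nilsen \cite[Theorem 1.1]{PW20} gives the deterministic bounds $O(n^{19/7}(\log n)^{8/7})$ and $O(n^{2.6}\log n)$. They also matched the bounds of \cite{ACK17} with a Las Vegas algorithm, and asked whether $\tilde O(n^{2+2/3})$ is possible deterministically. Chechik and Zhang \cite{CZ23} came close, with $\tilde O(n^{2+41/61})$, by developing a decremental algorithm for hop-restricted shortest paths. This is the best earlier deterministic bound for weighted graphs that we know of. Mao \cite{Mao24} obtained $\tilde O(n^{2.5})$ for weighted graphs with a Monte Carlo algorithm.

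\paragraph{Our results.} We prove the following.

\begin{theorem}\label{thm:main}
The distance matrix of a weighted digraph with at most $n$ vertices can be maintained deterministically under vertex insertions and deletions with worst-case update time $O(n^{8/3}\log^4 n)$. For unweighted digraphs, the worst-case update time is $O(n^{5/2}\log^4 n)$.
\end{theorem}

Since $8/3<19/7$ and $5/2<2.6$, this implies both parts of \cite[Theorem 1.1]{PW20}. That theorem makes no claim about space. We use $\tilde O(n^3)$ space and do not reprove the separate space-efficient results of \cite{PW20}.

\paragraph{Our Techniques.} The proof in \cite{PW20} precomputes paths of few hops and sets aside the vertices that lie on too many of them. Paths through these \emph{congested} vertices are left to a second data structure, taken from \cite{ACK17}, which has its own load-balancing argument and repairs paths by running Dijkstra's algorithm on sketch graphs. Long paths are recovered with greedy hitting sets \cite{Zwick02}, and insertions go through a separate reduction. We need neither the second data structure, nor the greedy hitting sets, nor the reduction.

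The natural way to avoid a second data structure is to recurse on the congested vertices. This calls for a structure that handles the paths through a given set of $k$ \emph{centers}, and is built with about $k$ single-source computations. Every pair $(s,t)$ needs its best path through a center. But we only learn which center is best after all paths are computed, and then it is too late to control their congestion. The Las Vegas algorithm of \cite{PW20} gets around this by visiting the centers in random order.

We get around it by halving. Suppose that every pair has $m$ candidate centers left. We compute one path for each candidate, keeping the congestion of all these paths low, and each pair drops the worse half of its candidates. For \emph{any} rank $i$ in the better half, the $i$th best path of a pair is at least as good as everything that the pair dropped. So we have about $m/2$ interchangeable families of paths, one for each rank, which share the congestion between them. Whichever vertices are deleted, one family takes only an $O(1/m)$ share of the damage, and we use that one.

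This step is, to our knowledge, new. The surrounding ideas are not, although we prove everything that we use. The congestion threshold, the repair of distances through separators, and the hierarchy of shrinking center sets come from \cite[Sections 3.1, 3.2 and 4.3]{PW20}. We continue the hierarchy down to single updates, as Mao \cite{Mao24} does. Rebuilding in the background and limiting the number of stored paths through a vertex go back to Thorup \cite{Thorup05}. Sorted lists of centers for each pair appear in \cite{ACK17}, and hop bounds that grow by a factor $3/2$ in \cite{Zwick02}.

\section{Preliminaries}

We write $G\setminus D$ for the graph $G=(V,E,w)$ without the vertices of $D$. Every inserted vertex is regarded as new. Hence a path in one version of the dynamic graph is a path, of the same weight, in every version that contains its vertices.

Paths may repeat vertices. The \emph{hop} $|P|$ of a path $P$ is its number of edges, and its \emph{length} is the pair $\ell(P)=(w(P),|P|)$. Lengths are added coordinatewise and compared lexicographically, which is a standard way to break ties (see, e.g., \cite{KS23}). A \emph{shortest} path is one of minimum length, and its subpaths are again shortest. We compute the minimum length for every pair; its first coordinate is the distance. A missing path is denoted by $\nil$. It has length $\infty$ and no vertices.

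Fix a hop bound $1\le h\le n$. Let $B_h=n^2h$ for weighted graphs and $B_h=n^2$ for unweighted graphs. We use two elementary operations, each of which takes $O(B_h)$ time. Only their implementation distinguishes the two kinds of graphs.

\paragraph{Searching.} A \emph{search} from a vertex $c$ finds, for every $v$, a shortest one among the $v$-to-$c$ paths of hop at most $h$, and likewise from $c$ to $v$. It runs $h$ rounds of Bellman-Ford, or breadth-first search (BFS) to depth $h$, in the graph and in its reverse. For a pair $(s,t)$, the paths found from $s$ to $c$ and from $c$ to $t$ are the two \emph{legs} of the \emph{route} from $s$ to $t$ via $c$. If one of them is missing, the route is $\nil$ and has no legs. A route is stored as two pointers. It is no longer than any $s$-to-$t$ path in the searched graph that contains $c$ and has hop at most $h$.

\paragraph{Counting.} In a family of routes, each route contributes to the \emph{congestion} of a vertex $v$ the number of its legs that contain $v$. Given at most $n^2$ routes from at most $n$ searches, a \emph{count} finds the congestion of every vertex. In weighted graphs, we walk along all the routes. In unweighted graphs, each leg joins the root of one of at most $2n$ BFS trees to a node of that tree. We put a token on that node, and then total the tokens in every subtree, bottom-up.

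\section{The Framework}

This section is about a fixed graph. We first precompute routes, then show that a batch of deletions harms few pairs, and finally show how to repair these pairs.

\subsection{A Batch Deletion Data Structure}

Algorithm~\ref{alg:pre} receives a graph $G=(V,E,w)$, a set $C\subseteq V$ of at most $k$ centers, and a hop bound $h$. It keeps a list $L(s,t)$ of $m$ candidate centers for every pair, and a growing set $X$ of vertices that later searches must avoid. We call an iteration of the while-loop a \emph{round}. Each round halves $m$, so there are at most $\lambda=\lfloor\log_2 n\rfloor+1$ rounds. We set
\[
    \tau = 20\lambda h n^2/k .
\]

\begin{algorithm}[ht]
\caption{$\textsc{Preprocess}(G,C,k,h)$}
\label{alg:pre}
\DontPrintSemicolon
$X\gets\emptyset$; \ $m\gets|C|$; \ $L(s,t)\gets C$ for all $(s,t)\in V^2$\;
\While{$m\ge 1$}{
    $\Load(v)\gets 0$ for all $v\in V$\;
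    $Q_c\gets\{(s,t) : c\in L(s,t)\}$ for all $c\in C$\;
    Add to $X$ every center $c$ with $|Q_c|>m\tau$\label{lne:popular}\;
    \ForEach{$c\in C$}{
        \eIf{$c\in X$}{
            $\pi_c(s,t)\gets\nil$ for all $(s,t)\in Q_c$\;
        }{
            Search from $c$ in $G\setminus X$\;
            $\pi_c(s,t)\gets$ the route from $s$ to $t$ via $c$, for all $(s,t)\in Q_c$\;
            Count the congestion of these $|Q_c|$ routes and add it to $\Load$\;
            Add to $X$ every vertex $v$ with $\Load(v)>m\tau$\label{lne:congested}\;
        }
    }
    Sort each list $L(s,t)$ by increasing $\ell(\pi_c(s,t))$, breaking ties arbitrarily\;
    \For{$i\gets 1$ \KwTo $\lfloor m/2\rfloor+1$}{
        $\Pi_i\gets$ the family of routes $\pi_c(s,t)$, $(s,t)\in V^2$, where $c$ is entry $i$ of $L(s,t)$\;
        Count the congestion of $\Pi_i$, and store it with $\Pi_i$ for this round\;
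    }
    $m\gets\lfloor m/2\rfloor$; \ keep only the first $m$ entries of each list\;
}
\end{algorithm}

We say that the structure \emph{covers} a path of $G$ if the path has hop at most $h$, contains a center, and avoids the final set $X$.

\begin{lemma}\label{lem:pre}
Algorithm~\ref{alg:pre} takes $O(kB_h\log n)$ time and has the following properties.
\begin{enumerate}
    \item At the end, $|X|\le k/4$.
    \item In a round with list size $m$, the congestions of any one vertex in the families $\Pi_i$ sum to at most $3m\tau$.
    \item For every covered $s$-to-$t$ path $P$ there is a round in which the $s$-to-$t$ route of \emph{every} family $\Pi_i$ has length at most $\ell(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A round makes at most $k$ searches and $2k$ counts, and spends $O(n^2m\log n)$ time on the lists. The values of $m$ sum to at most $2k$, which gives the running time.

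For property 1, consider one round. It has $\sum_c|Q_c|\le mn^2$ routes, so line~\ref{lne:popular} adds at most $n^2/\tau$ vertices. A route adds at most $2(h+1)\le 4h$ to the total load, so line~\ref{lne:congested} adds at most $4hn^2/\tau$ vertices during the round. Over all rounds, $|X|\le 5\lambda hn^2/\tau=k/4$.

For property 2, note that the sum in question is at most $\Load(v)$ at the end of the round. A center $c$ can raise $\Load(v)$ only if both $c$ and $v$ are still outside $X$. In that case $\Load(v)\le m\tau$ beforehand, and the increase is at most $2|Q_c|\le 2m\tau$.

For property 3, let $c$ be a center on $P$. All lists are empty at the end, so some round drops $c$ from $L(s,t)$. Since $X$ only grows and $P$ avoids its final value, this round searches from $c$ in a graph that contains $P$. Thus $\ell(\pi_c(s,t))\le\ell(P)$. As $c$ is dropped, its position in the sorted list is at least $\lfloor m/2\rfloor+1$. So none of the first $\lfloor m/2\rfloor+1$ routes is longer than $P$.
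\end{proof}

\subsection{Handling Deletions}

Let $D\subseteq V$ be a batch of deleted vertices. From each round, we pick the family $\Pi_i$ in which the vertices of $D$ have the least total congestion. This gives each pair $(s,t)$ one route per round. We \emph{flag} the pair if one of these routes meets $D$. We let $d(s,t)$ be the least length among those that avoid $D$, or $\infty$ if there is none. The structure itself is not changed.

\begin{lemma}\label{lem:delete}
This takes $O(n^2h\log n)$ time and flags $O(|D|hn^2\log^2 n/k)$ pairs. Every finite $d(s,t)$ is the length of an $s$-to-$t$ path in $G\setminus D$. If $(s,t)$ is not flagged, then $d(s,t)\le\ell(P)$ for every covered $s$-to-$t$ path $P$.
\end{lemma}

\begin{proof}
For one round, picking the family takes $O(m|D|)=O(n^2)$ time from the stored counts, and walking along its routes takes $O(n^2h)$ time. The round has more than $m/2$ families. By property 2, the total congestion of $D$ in all of them is at most $3m\tau|D|$. So at most $6\tau|D|$ routes of the chosen family meet $D$, and at most $6\lambda\tau|D|$ pairs are flagged overall. The second claim holds by construction, and the third follows from property 3.
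\end{proof}

\subsection{Repairing Flagged Pairs}

An \emph{$h$-estimate} of a graph is a matrix $d$, together with a set $F$ of flagged pairs, such that
\begin{itemize}
    \item every finite $d(s,t)$ is the length of an $s$-to-$t$ path, and
    \item if $(s,t)\notin F$, then $d(s,t)\le\ell(P)$ for every $s$-to-$t$ path $P$ of hop at most $h$.
\end{itemize}
The \emph{trivial} estimate sets every entry to $\infty$ and flags every pair.

Let $h_0=1$ and $h_i=\lceil 3h_{i-1}/2\rceil$, and let $q=O(\log n)$ be the first index with $h_q\ge n$. Algorithm~\ref{alg:repair} turns $h_i$-estimates $(d_i,F_i)$ for $i=1,\dots,q$ into exact distances. It is the separator argument of \cite{PW20}, which we apply to all hop bounds, so that long paths need no treatment of their own.

\begin{algorithm}[ht]
\caption{$\textsc{Repair}((d_1,F_1),\dots,(d_q,F_q))$}
\label{alg:repair}
\DontPrintSemicolon
$d\gets$ the entrywise minimum of $d_1,\dots,d_q$ and the lengths of the paths of hop $0$ or $1$\;
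\For{$i\gets 1$ \KwTo $q$}{
    \ForEach{$s\in V$}{
        Choose an integer $r\in[h_i-h_{i-1},\,h_{i-1}]$ for which the set $S=\{x : d(s,x)\text{ is finite with second coordinate }r\}$ is smallest\;
        \ForEach{$t$ with $(s,t)\in F_i$ and each $x\in S$}{
            $d(s,t)\gets\min\{d(s,t),\ d(s,x)+d(x,t)\}$\;
        }
    }
}
\Return $d$\;
\end{algorithm}

\begin{lemma}\label{lem:repair}
Algorithm~\ref{alg:repair} finds the lengths of all shortest paths in $O(n^2\log n+\sum_i|F_i|\,n/h_i)$ time.
\end{lemma}

\begin{proof}
There are $\lfloor h_{i-1}/2\rfloor+1\ge h_i/4$ choices of $r$, and their sets are disjoint. Hence $|S|\le 4n/h_i$. Finding $S$ takes $O(n)$ time, and the time bound follows.

Entries never increase, and finite entries are always lengths of paths. So an exact entry stays exact, and unreachable pairs keep the value $\infty$. We show that after iteration $i$, the entry $d(s,t)$ is exact whenever a shortest $s$-to-$t$ path $P$ has hop at most $h_i$. For $i=0$ this holds by the initialization.

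Let $i\ge1$. By induction we may assume that $h_{i-1}<|P|\le h_i$. If $(s,t)\notin F_i$, then $d_i(s,t)$ was exact from the start. Otherwise, let $r$ be the value chosen for $s$, and let $x$ be the vertex reached after $r$ edges of $P$. It splits $P$ into two shortest paths, of hop $r\le h_{i-1}$ and $|P|-r\le h_{i-1}$. By induction, $d(s,x)$ and $d(x,t)$ are already exact. In particular $x\in S$, and so $d(s,t)$ becomes $\ell(P)$.
\end{proof}

\section{An Efficient Data Structure}

It remains to maintain estimates with few flagged pairs while the graph changes. Let $K$ be an integer with $4\le K\le n$. It is the only parameter that we will optimize.

\subsection{Maintaining an Estimate}

Fix $h\le K$. Let $G_z$ be the graph at time $z$, that is, after $z$ updates. We use levels $j=0,\dots,J$, where $J\ge1$ is least with $2^JK\ge n$. Level $j$ has at most $k_j=2^jK$ centers and is replaced every $2^j$ updates.

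Formally, the \emph{blocks} of level $j$ are the time intervals $[a,a+2^j)$, where $a\ge0$ is a multiple of $2^j$. For $j<J$, each block lies in one block of level $j+1$, its \emph{parent}. Every block has a snapshot, a set $C$ of centers and a set $X$, defined from the top level down.
\begin{itemize}
    \item The \emph{snapshot} $H$ of $[a,a+2^j)$ is the graph at time $\max\{0,a-2^j+1\}$.
    \item On level $J$, all vertices of $H$ are centers. On lower levels, a vertex of $H$ is a center if it is in the parent's set $X$ or is missing from the parent's snapshot.
    \item On a level $j\ge1$, we run $\textsc{Preprocess}(H,C,k_j,h)$, which determines $X$. On level $0$, where $H$ is the current graph, we just search from every center and put $X=\emptyset$.
\end{itemize}
Blocks with $a=0$ are built when the initial graph is preprocessed. Any other block of level $j\ge1$ is built in equal portions during the $2^{j-1}$ updates $a-2^j+1,\dots,a-2^{j-1}$, working on a copy of its snapshot. Any other block of level $0$ is built during update $a$.

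At time $z$ we consult the $J+1$ blocks that contain $z$. On each level $j\ge1$ we apply Lemma~\ref{lem:delete}, where $D$ consists of the vertices of the snapshot that have since been deleted. On level $0$ we give each pair the length of its best route via a center and flag nothing, so the conclusions of Lemma~\ref{lem:delete} about $d$ hold there as well. We return the entrywise minimum of these matrices on the vertices of $G_z$, reading absent entries as $\infty$. A pair is flagged if some level flags it.

\begin{lemma}\label{lem:dynamic}
After every update, this returns an $h$-estimate of the current graph with $O(hn^2\log^3 n/K)$ flagged pairs. The worst-case update time is $O(KB_h\log^2 n)$.
\end{lemma}

\begin{proof}
\emph{The schedule is feasible.} Consider a block $[a,a+2^j)$ with $j\ge1$. Its two children take their snapshots at times $\max\{0,a-2^{j-1}+1\}$ and $a+1$. The block is therefore finished before work on either child begins, and before it is first consulted. Both times are at most $2^j$ updates after its own snapshot. If the block has at most $k_j$ centers, then by Lemma~\ref{lem:pre} and $K\ge4$ each child has at most $k_j/4+2^j\le k_{j-1}$ centers. Since $k_J\ge n$, the bound on the number of centers holds on all levels.

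\emph{The output is an $h$-estimate.} Every finite entry is the length of a path in some snapshot that avoids the deleted vertices, and this is a path in $G_z$. Now let $P$ be an $s$-to-$t$ path in $G_z$ of hop at most $h$, where $(s,t)$ is not flagged. For the consulted block of level $j$, let $U_j$ be the set of vertices of its snapshot that are outside its set $X$, and put $U_{J+1}=\emptyset$. The centers of level $j$ are then exactly the vertices of its snapshot outside $U_{j+1}$.

Take the largest $j$ such that $U_j$ contains all vertices of $P$. It exists because $U_0$ is the vertex set of $G_z$. Then $P$ lies in the snapshot of level $j$ and avoids its set $X$. It also has a vertex outside $U_{j+1}$, which is a center. So level $j$ covers $P$, and $d(s,t)\le\ell(P)$.

\emph{Flags and time.} The snapshot consulted on level $j$ is fewer than $2^{j+1}$ updates old, so $|D|/k_j\le 2/K$. By Lemma~\ref{lem:delete}, a level $j\ge1$ flags $O(hn^2\log^2 n/K)$ pairs and is consulted in time $O(n^2h\log n)=O(KB_h\log n)$. At most one of its blocks is under construction at any time, at a cost of $O(k_jB_h\log n/2^{j-1})=O(KB_h\log n)$ per update. Level $0$ costs $O(KB_h)$. Summing over the $O(\log n)$ levels gives both bounds.
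\end{proof}

\subsection{The Deterministic Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge64$. For each $i\ge1$ with $h_i\le K$, we maintain an $h_i$-estimate with a separate copy of the structure of Lemma~\ref{lem:dynamic}. For $h_i>K$, we use the trivial estimate. After every update we run Algorithm~\ref{alg:repair}, which returns all distances.

In the bound of Lemma~\ref{lem:repair}, each $h_i\le K$ contributes $|F_i|\,n/h_i=O(n^3\log^3 n/K)$. The larger $h_i$ together contribute at most $\sum_{h_i>K}n^3/h_i=O(n^3/K)$. The worst-case update time is therefore
\[
    O\bigl(KB_K\log^3 n+n^3\log^4 n/K\bigr).
\]
For weighted graphs, $B_K=n^2K$, and $K=\lceil n^{1/3}\rceil$ gives $O(n^{8/3}\log^4 n)$. For unweighted graphs, $B_K=n^2$, and $K=\lceil n^{1/2}\rceil$ gives $O(n^{5/2}\log^4 n)$.
\end{proof}

Preprocessing the initial graph takes $\tilde O(nB_K)$ time, which is $\tilde O(n^{10/3})$ for weighted and $\tilde O(n^3)$ for unweighted graphs.

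\section{Conclusion}

Halving the candidate lists, and choosing a rank after the deletions are known, lets one deterministic structure handle ordinary, congested and newly inserted vertices alike. This proves the main theorem of \cite{PW20} and matches the update times of their Las Vegas algorithm up to logarithmic factors.

We leave two questions. Our exponents $8/3$ and $5/2$ differ only because of the factor $h$ in $B_h$. Can it be avoided, so that Mao's bound \cite{Mao24} holds deterministically? And can the families $\Pi_i$ be represented in $\tilde O(n^2)$ space without increasing the update time?

\begin{thebibliography}{ACK17}

\bibitem[ACK17]{ACK17}
Ittai Abraham, Shiri Chechik, and Sebastian Krinninger.
Fully dynamic all-pairs shortest paths with worst-case update-time revisited.
In \emph{SODA}, 2017. arXiv:1607.05132.

\bibitem[CZ23]{CZ23}
Shiri Chechik and Tianyi Zhang.
Faster deterministic worst-case fully dynamic all-pairs shortest paths via decremental hop-restricted shortest paths.
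In \emph{SODA}, 2023.

\bibitem[DI04]{DI04}
Camil Demetrescu and Giuseppe F. Italiano.
A new approach to dynamic all pairs shortest paths.
\emph{Journal of the ACM}, 51(6), 2004.

\bibitem[Kin99]{King99}
Valerie King.
Fully dynamic algorithms for maintaining all-pairs shortest paths and transitive closure in digraphs.
In \emph{FOCS}, 1999.

\bibitem[KS23]{KS23}
Adam Karczmarz and Piotr Sankowski.
Fully dynamic shortest paths in sparse digraphs.
arXiv:2408.14406. Preliminary version in \emph{ICALP}, 2023.

\bibitem[Mao24]{Mao24}
Xiao Mao.
Fully dynamic all-pairs shortest paths: Likely optimal worst-case update time.
In \emph{STOC}, 2024. arXiv:2306.02662.

\bibitem[PW20]{PW20}
Maximilian Probst Gutenberg and Christian Wulff-Nilsen.
Fully-dynamic all-pairs shortest paths: Improved worst-case time and space bounds.
In \emph{SODA}, 2020. arXiv:2001.10801.

\bibitem[Tho05]{Thorup05}
Mikkel Thorup.
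Worst-case update times for fully-dynamic all-pairs shortest paths.
In \emph{STOC}, 2005.

\bibitem[Zwi02]{Zwick02}
Uri Zwick.
All pairs shortest paths using bridging sets and rectangular matrix multiplication.
\emph{Journal of the ACM}, 49(3), 2002.

\end{thebibliography}

\end{document}
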